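# THE CONSTANTS OF FREE DIFFERENTIAL ALGEBRAS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Let twisted derivations act on a free algebra by $\partial_i\xi_j=\delta_{ij}+q_{ij}\xi_j\partial_i$. Frønsdal and Galindo proved that, in the absence of constants of lower degree, the multilinear constants in $n$ generators span a space of dimension $(n-2)!$ if $\prod_{i\ne j}q_{ij}=1$, and that there are none otherwise. We derive this from two identities between weighted rotations of words. The argument is self-contained, holds for all complex parameters, and also gives the dimension when generators are repeated. We add short proofs of their theorems on the ideal of constants and on Hochschild cohomology. The latter holds for graded cochains; an example shows that it can fail for unrestricted ones.

## Introduction.

The Serre relations of a quantum group are polynomials annihilated by a family of $q$-differential operators. Frønsdal and Galindo [FG] called such polynomials *constants* and asked for which parameters they exist. Their main classification result, [FG, Theorem 4.1.2], is the dimension formula quoted in the abstract.

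The case of two letters shows the idea of our proof. On the span of $\xi_1\xi_2$ and $\xi_2\xi_1$, let $Z(\xi_i\xi_j)=q_{ji}\xi_j\xi_i$. The constants form the kernel of $1+Z$, and $Z^2=q_{12}q_{21}$. If $Z^2=1$, this kernel is the image of $1-Z$. For $n$ letters we use two rotations: $Z$ moves all the letters, and $Y$ moves all but the first. The dimension is the difference between their numbers of orbits,

$$\frac{n!}{n-1}-\frac{n!}{n}=(n-2)!\,.$$

The proof in [FG] is an elimination in $n-1$ stages, inside an induction on $n$. Closely related results are due to Varchenko [V], Kharchenko [Kh1], and Flores de Chela and Green [FCG]. Frønsdal [F] extended the formula to repeated generators, using cyclic orbits, iterated commutators and a basis of Lyndon type. Heckenberger and Zheng [HZ] obtained that extension from separate upper and lower bounds, in a treatment based on a shuffle identity, determinants and an inequality for Lyndon words.

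Section 1 contains the whole of the new proof. The two rotations are known, and so is the first identity, (1.3); it goes back to [DKKT] and is used in [F] and [HZ]. The simplification comes from a second identity, (1.4), which we have not found in this literature. It shows at once that every constant lies in the image of $1-Z$, and the theorem follows by comparing kernels. No induction on $n$, determinant, special basis or variation of the parameters is needed.

Sections 2 and 3 are independent of this proof. They treat the other two general theorems of [FG], numbered 1.4.5 and 3.4.8 there, by means of a single Taylor lemma.

## 1. Classification of constants.

### 1.1. The theorem.

*1.1.1. Definitions.* Let $\mathcal B=\bigoplus_{n\ge0}\mathcal B(n)$ be the free unital $\mathbf C$-algebra on $\xi_1,\dots,\xi_N$. Fix complex numbers $q_{ij}$, possibly zero, and define linear operators by

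$$\partial_i1=0,\qquad \partial_i(\xi_jx)=\delta_{ij}x+q_{ij}\xi_j\partial_ix .$$

A *constant* is a nonzero polynomial, without term of degree zero, that is annihilated by every $\partial_i$.

Let $Q=\{i_1,\dots,i_n\}$ be a multiset of indices. Write $\mathcal B_Q$ for the span of the reorderings of $\xi_{i_1}\cdots\xi_{i_n}$, write $Q-j$ for $Q$ with one copy of $j$ removed, and set

$$\sigma=\prod_{k\ne l}q_{i_ki_l}.$$

**1.1.2. Theorem.** [FG, 4.1.2] *Let $Q=\{1,\dots,n\}$, $n\ge2$, and suppose that no $\mathcal B_{Q-j}$, $j\in Q$, contains a constant. Then the constants in $\mathcal B_Q$ span a space of dimension $(n-2)!$ if $\sigma=1$, and there are none if $\sigma\neq1$.*

The proof occupies 1.2. Only the final count, in 1.2.4, uses that the indices in $Q$ are distinct.

### 1.2. Proof of the theorem.

*1.2.1. Two rotations.* For $1\le k\le n$, let $T_k$ be the operator on $\mathcal B_Q$ that brings the $k$th letter to the front, with one factor for each letter passed:

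$$T_k(\xi_{i_1}\cdots\xi_{i_n})=q_{i_ki_1}\cdots q_{i_ki_{k-1}}\;\xi_{i_k}\,\xi_{i_1}\cdots\widehat{\xi_{i_k}}\cdots\xi_{i_n}.$$

Set

$$M=T_1+\dots+T_n,\qquad M'=T_1+\dots+T_{n-1}.$$

Then $M=\sum_j\xi_j\partial_j$, so $\operatorname{Ker}M$ is the space of constants in $\mathcal B_Q$. On each summand of $\mathcal B_Q=\bigoplus_j\mathcal B_{Q-j}\,\xi_j$, the operator $M'$ acts as $\sum_i\xi_i\partial_i$ on the first factor. Thus *the hypothesis says that $M'$ is invertible.*

Put $Z=T_n$ and $Y=T_2Z$. Up to scalar factors, $Z$ carries the last letter to the first place, and $Y$ carries it to the second. We have

$$T_{k+1}Z=YT_k,\qquad 1\le k<n. \tag{1.1}$$

Indeed, both sides put $\xi_{i_k}\xi_{i_n}$ in front of the remaining letters, with the factor

$$q_{i_ki_n}\prod_{l<k}q_{i_ki_l}\prod_{l<n}q_{i_ni_l}.$$

Under $Z^n$ each letter passes every other letter once, so $Z^n=\sigma$. Iterating (1.1), starting from $T_1=1$, gives

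$$Y^k=T_{k+1}Z^k\quad(0\le k<n),\qquad\text{in particular}\qquad Y^{n-1}=Z^n=\sigma. \tag{1.2}$$

Summing (1.1) over $k$ gives $MZ-Z=YM'$. Since $M-Z=M'$, subtraction yields

$$M(1-Z)=(1-Y)M'. \tag{1.3}$$

*1.2.2. The case $\sigma\ne1$.* By (1.2), $Y$ has no nonzero fixed vector. The right side of (1.3) is therefore invertible. Hence so is $M$, and there are no constants.

*1.2.3. The case $\sigma=1$.* Now $Y^{n-1}=Z^n=1$, and $T_{k+1}=Y^kZ^{-k}$ by (1.2). The sums

$$\overline Y=1+Y+\dots+Y^{n-2},\qquad \overline Z=1+Z+\dots+Z^{n-1}$$

satisfy $\overline YY=\overline Y$ and $Z^{-1}\overline Z=\overline Z$. Hence

$$\overline Y M=\sum_{k=0}^{n-1}\overline Y Z^{-k}=\overline Y\,\overline Z=\sum_{k=0}^{n-2}Y^k\overline Z=M'\,\overline Z. \tag{1.4}$$

If $Mx=0$, then (1.4) gives $\overline Zx=0$, and so $nx=\sum_{k=0}^{n-1}(1-Z^k)x$ lies in the image of $1-Z$. Consequently $1-Z$ maps $\operatorname{Ker}\bigl(M(1-Z)\bigr)$ *onto* $\operatorname{Ker}M$, with kernel $\operatorname{Ker}(1-Z)$. By (1.3), $\operatorname{Ker}\bigl(M(1-Z)\bigr)=M'^{-1}\operatorname{Ker}(1-Y)$. Therefore

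$$\dim\operatorname{Ker}M=\dim\operatorname{Ker}(1-Y)-\dim\operatorname{Ker}(1-Z). \tag{1.5}$$

*1.2.4. The count.* For distinct letters, $Z$ permutes the $n!$ monomials, up to scalars, in cycles of length $n$. Since $Z^n=1$, each cycle supports exactly one line of fixed vectors. The same holds for $Y$, with cycles of length $n-1$. So (1.5) equals $n!/(n-1)-n!/n=(n-2)!$. ∎

### 1.3. Comments.

*1.3.1. Repeated generators.* We have proved more than was stated. Let $Q$ be any multiset of size $n\geq2$ such that no $\mathcal B_{Q-j}$ contains a constant. Then the space of constants in $\mathcal B_Q$ is

$$(1-Z)\,M'^{-1}\operatorname{Ker}(1-Y),$$

and its dimension is given by (1.5). Each term on the right of (1.5) counts the cycles of monomials around which the scalar factors have product 1. This case was left open in [FG, 4.1.10]. The formula is that of [F, (3.7)] and [HZ, Theorem 1.2].

*1.3.2. Origin of the identities.* The relation $Y^{n-1}=Z^n$ expresses the full twist of the braid group in two classical ways; see [Fa, Section 4.1]. Eq. (1.3) appears, with products reversed, in [HZ, Section 3], as a variant of [DKKT, Lemma 6.12]. In commutator form it is [F, (2.10)].

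The inclusion $\operatorname{Ker}M\subset\operatorname{Im}(1-Z)$ is [F, Theorem 2.2.4]. There it is obtained by choosing orbit representatives in the multilinear case and reducing the general case to that one. Eq. (1.4) replaces both steps.

The pair (1.3), (1.4) is modelled on the identities $b(1-t)=(1-t)b'$ and $Nb=b'N$ of the cyclic homology of Connes and Tsygan [L, Section 2.1].

## 2. The ideal of constants.

### 2.1. The form S.

*2.1.1. Definitions.* Let $a\mapsto\partial_a$ be the homomorphism $\mathcal B\to\operatorname{End}\mathcal B$ with $\xi_i\mapsto\partial_i$. Let $S(a,x)$ be the term of degree zero in $\partial_ax$. Let $\mathcal I$ be the two-sided ideal generated by the constants.

**2.1.2. Theorem.** [FG, 1.4.5 and 1.6.4] *The form $S$ is symmetric, and $\mathcal I$ is both its radical and the kernel of $a\mapsto\partial_a$. Thus $\mathcal B/\mathcal I$ is isomorphic to the algebra generated by the $\partial_i$, and $S$ identifies it with its graded dual.*

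The proof is in 2.2. Taylor decompositions of the kind used there appear in [FG, 1.6.3], and for more general braidings in [Kh2].

### 2.2. Proof of the theorem.

*2.2.1. Lemma.* The form $S$ is symmetric, and its radical $\mathcal R$ equals $\{a:\partial_a=0\}$.

*Proof.* Different spaces $\mathcal B_Q$ are orthogonal. Recording the place $\pi k$ of the letter removed by $\partial_{i_k}$, we find

$$S(\xi_{i_1}\cdots\xi_{i_n},\,\xi_{j_1}\cdots\xi_{j_n})=\sum_\pi\ \prod_{k<l,\ \pi k<\pi l}q_{i_li_k},$$

summed over the permutations with $j_{\pi k}=i_k$ for all $k$. Replacing $\pi$ by $\pi^{-1}$ exchanges the two arguments, which proves the symmetry.

Clearly $\partial_a=0$ implies $a\in\mathcal R$. Conversely, we show by induction on the length of a monomial $w$ that $\partial_aw=0$ for all $a\in\mathcal R$. We may suppose that $a$ lies in one $\mathcal B_Q$. First, $\partial_a1=S(a,1)=0$. Next, as in [FG, 1.3.3], the commutation rule gives $a'\in\mathcal B$ and $c\in\mathbf C$ such that

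$$\partial_a(\xi_jx)=\partial_{a'}x+c\,\xi_j\partial_ax\qquad\text{for all }x.$$

The terms of degree zero give $S(a',x)=S(a,\xi_jx)=0$, so $a'\in\mathcal R$. For $x=w$, both terms on the right vanish by the induction hypothesis. ∎

*2.2.2. Notation.* By the lemma, $\mathcal R$ is a two-sided ideal. It contains the constants, so $\mathcal I\subset\mathcal R$. It is stable under each $\partial_i$, because $S(a,\partial_ix)=S(a\xi_i,x)$. Thus $\mathcal A=\mathcal B/\mathcal R$ acts by differentiation on $\mathcal B$ and on $\mathcal A$.

Let $E$ be either of these two modules, and let $K\subset E$ be the common kernel of the $\partial_i$. For $E=\mathcal B$, the space $K$ is spanned by 1 and the constants. For $E=\mathcal A$ it is $\mathbf C$, since $S$ is nondegenerate on $\mathcal A$. Choose a degree-preserving linear projection $P:E\to K$, and define the *Taylor coefficients* of $x\in E$ by

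$$\hat x(a)=P\,\partial_ax,\qquad a\in\mathcal A.$$

*2.2.3. Lemma.* The map $x\mapsto\hat x$ is a bijection from $E$ onto the space of linear maps $f:\mathcal A\to K$ that vanish in all sufficiently large degrees.

*Proof.* If $x\ne0$, take a longest monomial $a$ with $\partial_ax\ne0$. Then $\partial_ax\in K$, so $\hat x(a)\neq0$. This proves injectivity.

Let $f$ vanish in degrees greater than $n$. Choose $u_r,v_r\in\mathcal B(n)$ whose classes are $S$-dual bases of $\mathcal A(n)$, and set

$$x_f=\sum_ru_r\,f(v_r). \tag{2.1}$$

For $c\in K$ one has $\partial_i(uc)=(\partial_iu)c$. Hence $\partial_ax_f=0$ if $\deg a>n$, and $\partial_ax_f=\sum_rS(a,u_r)f(v_r)=f(a)$ if $\deg a=n$. So $f-\widehat{x_f}$ vanishes in degrees greater than $n-1$, and surjectivity follows by induction on $n$. ∎

*2.2.4. End of the proof.* Take $E=\mathcal B$, $x\in\mathcal R$ and $f=\hat x$. The values of $f$ have no term of degree zero, so each is zero or a constant. By (2.1), $x_f\in\mathcal I\subset\mathcal R$. Replacing $x$ by $x-x_f$ lowers $n$. After finitely many steps all Taylor coefficients vanish, and so does the remainder. Thus $x\in\mathcal I$, and $\mathcal R=\mathcal I$. ∎

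## 3. Hochschild cohomology.

We keep the notation of 2.2.2, and write $\mathcal A_+$ for the part of $\mathcal A=\mathcal B/\mathcal I$ of positive degree.

### 3.1. The vanishing theorem.

*3.1.1. Definitions.* A $p$-cochain is a linear map $z:\mathcal A_+^{\otimes p}\to E$. For $c=a_0\otimes\dots\otimes a_p$, set

$$\beta c=\sum_{i=0}^{p-1}(-1)^i\,a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_p,\qquad dz(c)=\partial_{a_0}z(a_1\otimes\dots\otimes a_p)-z(\beta c).$$

A cochain is *homogeneous of weight $m$* if, for every $k$, it maps tensors of total degree $k$ into $E(m-k)$. The differential preserves weight. A *graded* cochain is a finite sum of homogeneous ones; equivalently, it vanishes on all tensors of sufficiently large degree.

**3.1.2. Theorem.** [FG, 3.4.8] *For $E=\mathcal B$ and for $E=\mathcal A$, the complex of graded cochains has $H^0=K$ and $H^p=0$ for $p\ge1$.*

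*Proof.* The statement about $H^0$ is the definition of $K$. For $p\ge1$ we use the standard homotopy for a coinduced module. Let $z$ be a graded $p$-cocycle. By Lemma 2.2.3 there is a unique $(p-1)$-cochain $y$ such that, for all $b\in\mathcal A_+^{\otimes(p-1)}$ and $a\in\mathcal A_+$,

$$Py(b)=0,\qquad P\,\partial_ay(b)=Pz(a\otimes b).$$

It vanishes for $b$ of large degree, so it is graded. For $c=a_1\otimes\dots\otimes a_p$ these equations give $P\,dy(c)=Pz(c)$. For $a\in\mathcal A_+$ they give

$$P\,\partial_a\,dy(c)=Pz(aa_1\otimes a_2\otimes\dots\otimes a_p)-Pz(a\otimes\beta c)=Pz\bigl(\beta(a\otimes c)\bigr)=P\,\partial_az(c),$$

the last step because $dz=0$. Thus $dy(c)$ and $z(c)$ have the same Taylor coefficients, and $dy=z$. ∎

### 3.2. Unrestricted cochains.

*3.2.1. Comments.* No restriction on cochains is stated in [FG], although the proof there argues in finite-dimensional spaces. An arbitrary cocycle is a possibly infinite sum of homogeneous cocycles. By Theorem 3.1.2, in degree $p\geq1$ it is the coboundary of a cochain with values in the completion $\prod_nE(n)$.

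For $p=1$ no completion is needed, since $z(a\xi_i)=\partial_az(\xi_i)$ shows that every cocycle is graded. For $p=2$ the unrestricted statement is false in general, as the following example shows.

*3.2.2. Example.* Let $N=2$, $q_{11}=q_{12}=q_{22}=1$ and $q_{21}=\omega:=\sqrt{-1}$. Encode $\xi_1^a\xi_2\xi_1^c$ by the commutative monomial $s^au^c$, and $\xi_1^a\xi_2\xi_1^b\xi_2\xi_1^c$ by $s^at^bu^c$. Then $\partial_1$ is the sum of the ordinary partial derivatives, while

$$\partial_2:\ g(s,u)\mapsto g(\omega\xi_1,\xi_1),\qquad \partial_2:\ f(s,t,u)\mapsto f(\omega s,s,u)+f(\omega s,\omega u,u).$$

There are no constants in $\mathbf C[\xi_1]$. There are none of degree one in $\xi_2$ either: $\partial_1g=0$ makes $g$ a polynomial in $u-s$, and then $\partial_2g=0$ forces $g=0$. So every monomial occurring in an element of $\mathcal I$ has degree at least two in $\xi_2$.

Now put $C_k=\bigl(s-(1+\omega)t+\omega u\bigr)^k$. Then

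$$\partial_1C_k=0,\qquad\partial_2C_k=\bigl(1+(-\omega)^k\bigr)(\omega u-s)^k,$$

so $C_k$ is a constant whenever $k\equiv2\pmod 4$.

For $x\in\mathcal B$, let $\lambda(x)$ be the sum of the coefficients in $x$ of the monomials $\xi_2\xi_1^b\xi_2$, $b\ge0$. For $x\in\mathcal I$ we have $\lambda(\xi_ix)=\lambda(x\xi_i)=0$, $i=1,2$. Hence $z(a\otimes b)=\lambda(ab)\cdot1$ is a well-defined 2-cochain on $\mathcal A_+$. It is closed, by associativity and because its values are scalars.

Suppose that $z=dy$ for some cochain $y$ with values in $E$. For $k\equiv2\pmod4$, write $C_k=a_1\xi_1+a_2\xi_2$ with $a_i\in\mathcal B(k+1)$. Since $C_k=0$ in $\mathcal A$,

$$(-1-\omega)^k=\lambda(C_k)=\sum_i dy(a_i\otimes\xi_i)=\partial_{a_1}y(\xi_1)+\partial_{a_2}y(\xi_2).$$

The right side vanishes for large $k$, because $y(\xi_1)$ and $y(\xi_2)$ have bounded degree. The left side never vanishes. Thus $z$ is not exact.
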